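\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Equivalence of scattering matrices]{A short proof of the equivalence of scattering matrices in long-range $N$-body problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ashida's theorem that, for non-threshold channels of a long-range $N$-body Schr\"odinger operator, wave operators and asymptotics of generalized eigenfunctions lead to the same scattering matrices. The proof applies Cook's method to packets of spherical waves and ends with Parseval's identity. The only resolvent estimate it needs is the limiting absorption principle. It covers every decay rate $\mu>0$ and also yields the companion theorem on generalized Fourier transforms.
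\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A scattering matrix can be read off from the Schr\"odinger evolution at large times, or from the stationary equation at large distances. Ashida \cite{As} proved that the two procedures agree for long-range $N$-body systems. The purpose of this paper is to obtain that theorem by a direct and elementary argument.

The two-body problem shows what to expect. If $V$ is a smooth short-range potential on $\mathbb R^n$ and $\lambda>0$, each $g_-\in C^\infty(\mathbb S^{n-1})$ determines a solution of $(-\Delta+V-\lambda)u=0$ with
$$u(x)\sim |x|^{-(n-1)/2}\bigl(e^{-i\sqrt\lambda|x|}g_-(\hat x)+e^{i\sqrt\lambda|x|}g_+(\hat x)\bigr),\qquad \hat x:=x/|x|.$$
Put $\Sigma(\lambda)g_-:=g_+$ and $(\mathcal Rg)(\omega):=g(-\omega)$. The fiber of the scattering operator at energy $\lambda$ is then $i^{n-1}\Sigma(\lambda)\mathcal R$. For long-range $V$ this remains true once $\sqrt\lambda|x|$ is replaced by a solution of the eikonal equation and the free evolution is modified accordingly (Ikebe--Isozaki \cite{II}, G\^atel--Yafaev \cite{GY}).

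To describe the $N$-body problem, let $\{X_a\}_{a\in\mathcal A}$ be a finite family of subspaces of $X=\mathbb R^n$ which contains $X$ and $X_{a_{\max}}=\{0\}$ and is stable under intersection. We write $a\le b$ for $X_a\supset X_b$. Let $\Pi^a$ be the orthogonal projection onto $X^a:=X_a^\perp$, and put $x^a:=\Pi^ax$, $x_a:=x-x^a$, $r_a:=|x_a|$ and $n_a:=\dim X_a$. We denote by $C_a$ the unit sphere of $X_a$ and set
$$C_a':=C_a\setminus\bigcup_{b\nleq a}X_b.$$
This set of collision-free directions is open, symmetric and of full measure in $C_a$. The Hamiltonians and their thresholds are
$$H^a:=-\Delta_{x^a}+\sum_{b\le a}V_b(x^b)\ \text{ on }L^2(X^a),\qquad \mathcal T^a:=\bigcup_{b<a}\sigma_{\rm pp}(H^b),$$
where $V_b$ is a real function on $X^b$ decaying like $|x^b|^{-\mu}$, and $V_b=0$ if $X^b=\{0\}$. For $a=a_{\max}$ we write $H$ and $\mathcal T(H)$, and $R(z):=(H-z)^{-1}$.

A channel $\alpha$ consists of an index $a\ne a_{\max}$, an eigenvalue $E_\alpha$ of $H^a$ and a normalized eigenfunction $u_\alpha$. It is called non-threshold if $E_\alpha\notin\mathcal T^a$. The index of a second channel $\beta$ is denoted by $b$. We set $\lambda_\alpha:=\lambda-E_\alpha$ and
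$$(J_\alpha v)(x):=u_\alpha(x^a)v(x_a),\qquad (\pi_\alpha u)(x_a):=\int_{X^a}u(x)\overline{u_\alpha(x^a)}\,dx^a.$$

For smooth short-range potentials the two scattering matrices between non-threshold channels were identified by Vasy \cite{Va}. Related results are due to Isozaki \cite{Is2} for three bodies and to Hassell \cite{Ha} for the free channel. Ashida \cite{As} treated $1/2<\mu\le1$. His proof passes through the stationary scattering theory of an auxiliary two-body operator. It inserts pseudodifferential cutoffs and later removes them with the help of microlocal resolvent estimates, the calculus of \cite{GIS} and Isozaki's uniqueness theorem \cite{Is3}. The cases $\alpha=\beta$ and $\alpha\neq\beta$ are argued separately.

Skibsted \cite[Section 2]{Sk} subsequently developed a stationary theory for all $\mu>0$ and decaying channel eigenfunctions, also starting from radial limits, and proved weak continuity of the scattering matrices. Thus we claim no novelty for the range $\mu>0$ or for the continuity statement below. The main part of \cite{Sk} goes further and dispenses with the decay of the eigenfunctions when $\mu>\sqrt3-1$, using two-body wave matrices, phase-space modifiers and Kato smoothness bounds. We do not treat that case.

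In this paper we use no auxiliary two-body scattering theory, no pseudodifferential operators, no radiation condition and no uniqueness theorem, and we treat all pairs of channels at once. The point is that a superposition in energy of outgoing spherical waves approximates the modified free evolution as $t\to+\infty$ and tends to \emph{zero} as $t\to-\infty$. It therefore needs no phase-space cutoff, and Cook's method gives two formulas for each wave operator. Integration over a half-line expresses it through the Poisson operator. Integration over the whole line expresses it through the error term of the spherical wave. We use the first formula for $W_\alpha^-$ and the second for $W_\beta^+$. By Parseval's identity their inner product pairs a generalized eigenfunction with an error term, and by Green's formula this pairing is the outgoing amplitude of the eigenfunction.

The individual tools have a history. The link between the stationary and time-dependent phases through the Legendre transform and stationary phase is due to Ikebe--Isozaki \cite{II}. Superpositions of spherical waves serve as a comparison dynamics in the work of Ito--Skibsted on one-particle problems \cite{IS1}; see also \cite{IS2}. The Green formula \eqref{green} is a form of the boundary pairing of Melrose \cite{Me} and Vasy \cite{Va}. It appears in \cite{As} with a microlocal proof, which we replace by the familiar commutator with a radial cutoff. Our contribution is the way these tools are combined.

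The paper is arranged as follows. Section \ref{prelim} contains the definitions, the quoted results and the theorems. Section \ref{packets} treats packets of spherical waves. In section \ref{poisson} we construct the Poisson operators and prove the two formulas for the wave operators, and in section \ref{asympt} we prove the Green formula. The theorems are deduced in sections \ref{smatrix} and \ref{fourier}.

\section{Some preliminaries and the main results}\label{prelim}
The following hypothesis is in force throughout.

\begin{as}
There is $\mu>0$ such that each $V_a$ is a sum $V_a^s+V_a^l$ of real functions with these properties:
\begin{itemize}
\item[(1)] $V_a^s$ has compact support, and $V_a^s(1-\Delta_{x^a})^{-1}$ is compact on $L^2(X^a)$;
\item[(2)] $V_a^l$ is smooth, and $\partial^\gamma V_a^l=\mathcal O(\langle x^a\rangle^{-\mu-|\gamma|})$ for all $\gamma$.
\end{itemize}
\end{as}

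Here $\langle x\rangle:=(1+|x|^2)^{1/2}$. The operator $H$ is self-adjoint on the Sobolev space $H^2(X)$. All pairings $(u,v)=\int u\bar v$ are linear in the first entry. The space $L^{2,l}(X)$ has the norm $\|u\|_l:=\|\langle x\rangle^lu\|$, and $\mathcal B^*(X)$ consists of the $u$ with
$$\sup_{\rho\ge1}\rho^{-1}\int_{|x|<\rho}|u|^2dx<\infty.$$
It is contained in $L^{2,-l}(X)$ for every $l>1/2$.

We quote three classical results. Each of them is already needed to define the objects in the theorems.

\begin{lem}[Limiting absorption principle; \cite{PSS,JP}, see also \cite{AIIS}]\label{lap}
The set $\mathcal T(H)\cup\sigma_{\rm pp}(H)$ is closed and countable. Let $l>1/2$. For real $\lambda$ outside this set, the limits $R(\lambda\pm i0)=\lim_{\epsilon\downarrow0}R(\lambda\pm i\epsilon)$ exist in the norm of $\mathcal L(L^{2,l},L^{2,-l})$, locally uniformly in $\lambda$, and they map $L^{2,l}(X)$ into $\mathcal B^*(X)$.
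\end{lem}

\begin{lem}[\cite{FH}]\label{decay}
If $\alpha$ is a non-threshold channel, then $\langle x^a\rangle^mu_\alpha\in H^2(X^a)$ for all $m$.
\end{lem}

From now on all channels are non-threshold, and
$$\mathcal E_\alpha:=(E_\alpha,\infty)\setminus(\mathcal T(H)\cup\sigma_{\rm pp}(H)).$$

Fix $0<\delta<\min\{\mu,1\}$, and put $I_a:=\sum_{b\nleq a}V_b$ and $I_a^l:=\sum_{b\nleq a}V_b^l$. Let $\tilde I_a$ be any real smooth function on $X_a$ such that $\partial^\gamma\tilde I_a(y)=\mathcal O(\langle y\rangle^{-\delta-|\gamma|})$ for all $\gamma$ and, for each compact $\Gamma\subset C_a'$,
\begin{equation}\label{tildeI}
\tilde I_a(y)=I_a^l(y)\quad\text{if $\hat y\in\Gamma$ and $|y|$ is large.}
\end{equation}
The modified potential of \cite[Section 2]{As} is such a function. It is obtained by cutting $I_a^l$ off at distance of order $\langle y\rangle/\log\langle y\rangle$ from the collision planes.

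\begin{lem}[{\cite[Theorem 4.1]{Is1}, \cite[Lemmas 2.1 and 6.1]{II}}]\label{eik}
There is a real $Y_a\in C^\infty(X_a\times(0,\infty))$ such that $K_a(y,E):=\sqrt E|y|-Y_a(y,E)$ has the following properties.
\begin{itemize}
\item[(1)] Locally uniformly in $E>0$, we have $|\nabla_yK_a|^2+\tilde I_a=E$ for large $|y|$, and
$\partial_y^\gamma\partial_E^jY_a=\mathcal O(\langle y\rangle^{1-\delta-|\gamma|})$ for all $\gamma$ and $j$.
\item[(2)] Locally uniformly in $\xi\in X_a\setminus\{0\}$, for large $\pm t$ the equations
\begin{equation}\label{crit}
\xi=\pm\nabla_yK_a(y,E),\qquad t=\pm\partial_EK_a(y,E)
\end{equation}
have a smooth solution $y=2t\xi+\mathcal O(|t|^{1-\delta})$, $E=|\xi|^2+\mathcal O(|t|^{-\delta})$.
\end{itemize}
\end{lem}

The lower sign in (2) is the upper one at $(-\xi,-t)$. The phase of the modified free evolution is the Legendre transform
\begin{equation}\label{legendre}
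S_{a,\pm}(\xi,t):=y\cdot\xi+tE\mp K_a(y,E),
\end{equation}
evaluated at this solution and extended as a real function to the remaining $(\xi,t)$. With $D_a:=-i\nabla_{x_a}$, the wave operators are
\begin{equation}\label{waveop}
W_\alpha^\pm:=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}J_\alpha e^{-i(S_{a,\pm}(D_a,t)+tE_\alpha)}.
\end{equation}
Let $\hat f$ be the unitary Fourier transform of $f\in L^2(X_a)$, and define the unitary map $F_\alpha:L^2(X_a)\to L^2((E_\alpha,\infty);L^2(C_a))$ by
\begin{equation}\label{Falpha}
(F_\alpha f)(\lambda,\omega):=2^{-1/2}\lambda_\alpha^{(n_a-2)/4}\hat f(\lambda_\alpha^{1/2}\omega).
\end{equation}
The existence of the isometries $W_\alpha^\pm$ and the relation $e^{-itH}W_\alpha^\pm F_\alpha^*=W_\alpha^\pm F_\alpha^*e^{-it\lambda}$ are known, and will also come out of the proof of Proposition \ref{cook}. Hence $F_\beta(W_\beta^+)^*W_\alpha^-F_\alpha^*$ is a direct integral of contractions
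$$\hat S_{\beta\alpha}(\lambda):L^2(C_a)\to L^2(C_b),\qquad\text{a.e. }\lambda>\max\{E_\alpha,E_\beta\}.$$
These are the time-dependent scattering matrices.

For the stationary ones, fix $\eta\in C^\infty(\mathbb R;[0,1])$ with $\eta(r)=0$ for $r$ near $0$ and $\eta(r)=1$ for large $r$. For $g\in C_0^\infty(C_a')$ and $\lambda>E_\alpha$ define the spherical waves and their error terms by
\begin{align*}
U_\alpha^\pm(\lambda)g&:=u_\alpha(x^a)\,\eta(r_a)r_a^{-(n_a-1)/2}e^{\pm iK_a(x_a,\lambda_\alpha)}g(\hat x_a),\\
T_\alpha^\pm(\lambda)g&:=(H-\lambda)U_\alpha^\pm(\lambda)g.
\end{align*}
As in \cite[Section 5]{As}, the Poisson operators are
\begin{equation}\label{Pdef}
P_{\alpha,\pm}(\lambda):=U_\alpha^\mp(\lambda)-R(\lambda\pm i0)T_\alpha^\mp(\lambda),\qquad\lambda\in\mathcal E_\alpha.
\end{equation}
We check in section \ref{poisson} that $P_{\alpha,\pm}(\lambda)g$ is a generalized eigenfunction in $\mathcal B^*(X)$. If $u\in\mathcal B^*(X)$ and $(H-\lambda)u\in L^{2,l}(X)$ for some $l>1/2$, the amplitudes $Q_\alpha^\pm u\in L^2(C_a)$ are defined by
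\begin{equation}\label{Qdef}
(Q_\alpha^\pm u,h):=\lim_{\rho\to\infty}\frac1\rho\int_{r_a<\rho}r_a^{-(n_a-1)/2}e^{\mp iK_a(x_a,\lambda_\alpha)}(\pi_\alpha u)(x_a)\overline{h(\hat x_a)}\,dx_a
\end{equation}
for $h\in C_0^\infty(C_a')$. Section \ref{asympt} justifies this definition. The stationary scattering matrix is
$$\Sigma_{\beta\alpha}(\lambda):=Q_\beta^+P_{\alpha,+}(\lambda):C_0^\infty(C_a')\to L^2(C_b).$$

Our main goal is the following result, which is \cite[Theorem 2.2]{As} for $1/2<\mu\le1$ (see Remark \ref{constants} about the constant).

\begin{thm}\label{main}
Let $\alpha$ and $\beta$ be non-threshold channels. For a.e.\ $\lambda>\max\{E_\alpha,E_\beta\}$ and all $g\in C_0^\infty(C_a')$,
\begin{equation}\label{maineq}
\hat S_{\beta\alpha}(\lambda)g=e^{i\pi(n_a+n_b-2)/4}(\lambda_\beta/\lambda_\alpha)^{1/4}\,\Sigma_{\beta\alpha}(\lambda)\mathcal Rg.
\end{equation}
For every $\lambda\in\mathcal E_\alpha\cap\mathcal E_\beta$ the operator on the right extends to a contraction, which depends weakly continuously on $\lambda$.
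\end{thm}

The stationary generalized Fourier transforms of $f\in L^{2,l}(X)$, $l>1/2$, are defined for $\lambda\in\mathcal E_\alpha$ by
$$\mathcal G_\alpha^+(\lambda)f:=D_\alpha^+(\lambda)Q_\alpha^+R(\lambda+i0)f,\qquad
\mathcal G_\alpha^-(\lambda)f:=D_\alpha^-(\lambda)\mathcal RQ_\alpha^-R(\lambda-i0)f,$$
where $D_\alpha^\pm(\lambda):=\pi^{-1/2}\lambda_\alpha^{1/4}e^{\pm i\pi(n_a-3)/4}$. We also write
$$g_+:=g,\qquad g_-:=\mathcal Rg,\qquad c_\alpha^\pm(\lambda):=(4\pi)^{-1/2}\lambda_\alpha^{-1/4}e^{\mp i\pi(n_a-1)/4}.$$
The same argument gives \cite[Theorem 2.3]{As} in the following form.

\begin{thm}\label{second}
Let $\alpha$ be a non-threshold channel, $f\in L^{2,l}(X)$ with $l>1/2$, and $g\in C_0^\infty(C_a')$. Then
\begin{itemize}
\item[(1)] $(F_\alpha(W_\alpha^\pm)^*f)(\lambda)=\mathcal G_\alpha^\pm(\lambda)f$ for a.e.\ $\lambda>E_\alpha$;
\item[(2)] $\mathcal G_\alpha^\pm(\lambda)^*g=c_\alpha^\pm(\lambda)P_{\alpha,\mp}(\lambda)g_\pm$ for every $\lambda\in\mathcal E_\alpha$.
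\end{itemize}
\end{thm}

\begin{rem}\label{constants}
We have corrected three constants in \cite{As}.

First, the exponent in \eqref{Falpha} is printed there as $(n_a-2)/2$, whereas unitarity requires $(n_a-2)/4$.

Second, the factor $(\lambda_\beta/\lambda_\alpha)^{1/4}$ in \eqref{maineq} is printed as its reciprocal, although the constants in the proof in \cite[Section 10]{As} multiply out to our value. It is also the value suggested by conservation of flux, since the flux of $U_\alpha^\pm(\lambda)g$ is proportional to $\lambda_\alpha^{1/2}\|g\|^2$.

Third, the formula for $\mathcal G_\alpha^-(\lambda)^*$ is printed with the opposite sign. Our sign can be checked on the free wave $\sin(\sqrt\lambda|x|)/|x|$ in $\mathbb R^3$, whose incoming amplitude is $i/2$.
\end{rem}

\section{Packets of spherical waves for decaying potentials}\label{packets}
This section concerns only the phase $K_a$. We drop the index $a$ and write $X_a=\mathbb R^d$ and $r=|y|$. Fix a compact $\Lambda\subset(0,\infty)$ and $M$ such that $M^{-1}\le\sqrt E\le M/4$ on $\Lambda$.

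\begin{lem}\label{nonstat}
Let $q\in C^\infty(\mathbb R)$ be supported in $\Lambda$, and let $m\in\mathbb N$. Outside the region $\pm t/M\le r\le\pm Mt$ we have
$$\Bigl|\int e^{-itE\pm iK(y,E)}q(E)\,dE\Bigr|\le C_m(1+r+|t|)^{-m}\|q\|_{C^m}.$$
\end{lem}

\begin{proof}
Outside this region $|r/(2\sqrt E)\mp t|\ge c(r+|t|)$ on $\Lambda$ for some $c>0$. Since $\partial_EY=\mathcal O(\langle y\rangle^{1-\delta})$, the $E$-derivative of the phase has modulus at least $c(r+|t|)/2$ once $r+|t|$ is large. All $E$-derivatives of the phase are $\mathcal O(1+r+|t|)$. Now integrate by parts $m$ times.
\end{proof}

\begin{pro}\label{stat}
Let $\phi\in C^\infty(\mathbb R)$ be supported in $\Lambda$, and let $g\in C^\infty(\mathbb S^{d-1})$. With $c^\pm(E):=(4\pi)^{-1/2}E^{-1/4}e^{\mp i\pi(d-1)/4}$, define $\psi_t^\pm$ and $f$ by
\begin{align*}
\psi_t^\pm(y)&:=\eta(r)r^{-(d-1)/2}g(\pm\hat y)\int e^{-itE\pm iK(y,E)}c^\pm(E)\phi(E)\,dE,\\
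\hat f(\xi)&:=2^{1/2}|\xi|^{-(d-2)/2}\phi(|\xi|^2)g(\hat\xi).
\end{align*}
Then $t\mapsto\psi_t^\pm$ is smooth with values in $H^2(\mathbb R^d)$, and
$$\lim_{t\to\mp\infty}\|\psi_t^\pm\|=0,\qquad\lim_{t\to\pm\infty}\|\psi_t^\pm-e^{-iS_\pm(D,t)}f\|=0.$$
\end{pro}

\begin{proof}
Lemma \ref{nonstat} applies to $\psi_t^\pm$ and to all its derivatives in $(t,y)$. This gives the smoothness and the first limit.

Now let $t\to\pm\infty$. Choose $\chi\in C_0^\infty(\mathbb R^d\setminus\{0\})$ with $\chi(w)=1$ for $M^{-1}\le|w|\le M$. By Lemma \ref{nonstat} we may replace $\psi_t^\pm(y)$ by $\chi(y/t)\psi_t^\pm(y)$. For large $|t|$ the substitution $y=tw$ turns the Fourier transform of this function into
\begin{equation}\label{osc}
(2\pi)^{-d/2}|t|^{(d+1)/2}\iint e^{it\Phi_t(w,E)}\chi(w)|w|^{-(d-1)/2}g(\hat w)c^\pm(E)\phi(E)\,dw\,dE,
\end{equation}
where $\Phi_t:=|t|^{-1}K(tw,E)-E-w\cdot\xi$. Put
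$$\Phi:=\sqrt E|w|-E-w\cdot\xi.$$
The difference $\Phi_t-\Phi=-|t|^{-1}Y(tw,E)$ does not depend on $\xi$. By Lemma \ref{eik} it tends to $0$ with all derivatives on compact subsets of $\{w\ne0,\ E>0\}$.

Let $\Xi:=\{(2M)^{-1}\le|\xi|\le M\}$. For $\xi\notin\Xi$ we have $\hat f(\xi)=0$, and for large $|t|$ we have $|\nabla_w\Phi_t|\ge c\langle\xi\rangle$ on the support of the integrand. Integration by parts in $w$ shows that \eqref{osc} is then $\mathcal O(|t|^{-m}\langle\xi\rangle^{-m})$ for all $m$. So it suffices to prove that \eqref{osc} equals $e^{-iS_\pm(\xi,t)}\hat f(\xi)+o(1)$ uniformly on $\Xi$.

Let $\xi\in\Xi$ and $k:=|\xi|$. The only critical point of $\Phi$ is $(2\xi,k^2)$. If we split $w$ into components orthogonal and parallel to $\xi$, the Hessian there is
$$\tfrac12 \mathrm{Id}_{d-1}\oplus\begin{pmatrix}0&(2k)^{-1}\\(2k)^{-1}&-(2k^2)^{-1}\end{pmatrix}.$$
Its signature is $d-1$, and its determinant has modulus $2^{-d-1}k^{-2}$. Fix a compact subset of $\{w\ne0,\ E>0\}$ whose interior contains all these critical points and the support of the integrand. By nondegeneracy, for large $|t|$ the phase $\Phi_t$ has exactly one critical point $p_t$ in this set. Moreover $p_t\to(2\xi,k^2)$ and $|\nabla\Phi_t(p)|\ge c|p-p_t|$, uniformly in $\xi\in\Xi$. The equations for $p_t$ are \eqref{crit} with $y=tw$, so \eqref{legendre} says that
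$$t\Phi_t(p_t)=-S_\pm(\xi,t).$$
The stationary phase formula is uniform for phases which are bounded in $C^\infty$ and obey such a gradient bound \cite[Theorem 7.7.5]{Ho}. Hence, up to a uniform error $o(1)$, \eqref{osc} equals $e^{-iS_\pm(\xi,t)}$ times
$$(2\pi)^{1/2}\,2^{(d+1)/2}k\,e^{\pm i\pi(d-1)/4}\,(2k)^{-(d-1)/2}g(\hat\xi)c^\pm(k^2)\phi(k^2)=\hat f(\xi).$$
Here we used that $\chi(2\xi)=1$ when $k^2\in\Lambda$.
\end{proof}

\section{Poisson operators and wave operators}\label{poisson}
In this section and the next we fix a channel $\alpha$ and abbreviate $y=x_a$, $z=x^a$, $r=r_a$, $d=n_a$, $K=K_a(y,\lambda_\alpha)$ and $Y=Y_a(y,\lambda_\alpha)$. For the rest of the paper $s:=(1+\delta)/2$, so that $1/2<s<\min\{1,1/2+\delta\}$.

\begin{lem}\label{error}
Let $g\in C_0^\infty(C_a')$. Then $T_\alpha^\pm(\lambda)g=e^{\pm iK}q^\pm(x,\lambda)$, where $q^\pm$ is smooth in $\lambda$ and $\sup_{\lambda\in\Lambda}|\partial_\lambda^jq^\pm(\cdot,\lambda)|\in L^{2,s}(X)$ for all $j\ge0$ and all compact $\Lambda\subset(E_\alpha,\infty)$.
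\end{lem}

\begin{proof}
Put $A(y):=\eta(r)r^{-(d-1)/2}g(\hat y)$. Since $H=H^a-\Delta_y+I_a$,
\begin{align*}
q^\pm={}&u_\alpha\bigl\{(|\nabla K|^2+\tilde I_a-\lambda_\alpha)A\mp i(2\nabla K\cdot\nabla A+A\Delta K)-\Delta A\bigr\}\\
&+(I_a(x)-\tilde I_a(y))u_\alpha A.
\end{align*}
For large $r$ the eikonal equation holds and $2\nabla r\cdot\nabla A+A\Delta r=0$, so the expression in braces equals $\pm i(2\nabla Y\cdot\nabla A+A\Delta Y)-\Delta A$. Thus it is $\mathcal O(\langle y\rangle^{-1-\delta-(d-1)/2})$, as are its $\lambda$-derivatives. Since $\langle x\rangle\le\langle y\rangle\langle z\rangle$ and $s<1/2+\delta$, Lemma \ref{decay} gives the claim for the first line.

The second line does not depend on $\lambda$. As $\operatorname{supp}g\subset C_a'$ is compact, there is $c>0$ with $|\Pi^by|\ge2cr$ for $y\in\operatorname{supp}A$ and all $b\nleq a$. Let
$$\Omega:=\{x:\ y\in\operatorname{supp}A,\ |z|\le cr,\ r\ge r_0\}$$
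with $r_0$ large. For $x\in\Omega$ and $b\nleq a$, the segment from $y$ to $x$ stays at distance at least $cr$ from $X_b$. Hence \eqref{tildeI} and the mean value theorem give
$$|I_a(x)-\tilde I_a(y)|=|I_a^l(x)-I_a^l(y)|\le C|z|r^{-1-\mu},$$
which suffices on $\Omega$ as before. On the rest of the support of $u_\alpha A$ we have $\langle y\rangle\le C\langle z\rangle$, and so $\langle x\rangle^s\le C\langle z\rangle^2\langle y\rangle^{-1}$. This also suffices, because $\langle z\rangle^2u_\alpha\cdot\langle y\rangle^{-1}A\in H^2(X)$ and $I_a-\tilde I_a$ maps $H^2(X)$ into $L^2(X)$.
\end{proof}

By dominated convergence, $T_\alpha^\pm(\lambda)g$ is continuous in $\lambda$ with values in $L^{2,s}(X)$. Likewise $U_\alpha^\pm(\lambda)g\in\mathcal B^*(X)$ is continuous with values in $L^{2,-l}(X)$ for every $l>1/2$. By Lemma \ref{lap}, formula \eqref{Pdef} therefore defines a solution $P_{\alpha,\pm}(\lambda)g\in\mathcal B^*(X)$ of $(H-\lambda)u=0$, which is continuous on $\mathcal E_\alpha$ with values in $L^{2,-l}(X)$.

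The next proposition is the heart of the proof.

\begin{pro}\label{cook}
The wave operators \eqref{waveop} exist. Let $\phi\in C_0^\infty(\mathcal E_\alpha)$, $g\in C_0^\infty(C_a')$, $f:=F_\alpha^*(\phi\otimes g)$ and
$$G^\pm(t):=\int e^{-it\lambda}\phi(\lambda)c_\alpha^\pm(\lambda)T_\alpha^\pm(\lambda)g_\pm\,d\lambda.$$
Then $\|G^\pm(\cdot)\|\in L^1(\mathbb R)$, and
\begin{align}
W_\alpha^\pm f&=\pm i\int_{-\infty}^\infty e^{itH}G^\pm(t)\,dt,\label{whole}\\
e^{-itH}W_\alpha^\pm f&=\int e^{-it\lambda}\phi(\lambda)c_\alpha^\pm(\lambda)P_{\alpha,\mp}(\lambda)g_\pm\,d\lambda.\label{half}
\end{align}
The last integral is taken in $L^{2,-l}(X)$ for any $l>1/2$.
\end{pro}

\begin{proof}
We estimate $G^\pm(t)$ by Lemmas \ref{nonstat} and \ref{error} where $r<|t|/M$, and use $\langle x\rangle\ge c\langle t\rangle$ elsewhere. This gives
$$\|G^\pm(t)\|\le C\langle t\rangle^{-2}+C\langle t\rangle^{-s}\|G^\pm(t)\|_s.$$
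The right side is integrable, since $s>1/2$ and $\|G^\pm(\cdot)\|_s\in L^2(\mathbb R)$ by Plancherel's theorem.

Consider the packet
$$\Psi(t):=\int e^{-it\lambda}\phi(\lambda)c_\alpha^\pm(\lambda)U_\alpha^\pm(\lambda)g_\pm\,d\lambda=e^{-itE_\alpha}J_\alpha\psi_t^\pm.$$
Here $\psi_t^\pm$ is the function of Proposition \ref{stat} for $\phi(E_\alpha+\cdot)$ and $g$, and by \eqref{Falpha} the function $f$ of that proposition is the present one. By the definition of $T_\alpha^\pm$ we have $H\Psi-i\Psi'=G^\pm$, that is,
\begin{equation}\label{derivative}
\frac d{dt}e^{itH}\Psi(t)=ie^{itH}G^\pm(t).
\end{equation}
So $e^{itH}\Psi(t)$ converges in both time directions. By Proposition \ref{stat}, its limit as $t\to\mp\infty$ is $0$, and its limit as $t\to\pm\infty$ is the one which defines $W_\alpha^\pm f$. The vectors $f$ span a dense subspace of $L^2(X_a)$, so $W_\alpha^\pm$ exists. Integrating \eqref{derivative} over $\mathbb R$ gives \eqref{whole}.

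Next we integrate \eqref{derivative} over a half-line, using
$$i\int_0^{\pm\infty}e^{-\epsilon|t|}e^{it(H-\lambda)}\,dt=-R(\lambda\mp i\epsilon).$$
We find
\begin{align*}
W_\alpha^\pm f&=\Psi(0)+\lim_{\epsilon\downarrow0}i\int_0^{\pm\infty}e^{-\epsilon|t|}e^{itH}G^\pm(t)\,dt\\
&=\lim_{\epsilon\downarrow0}\int\phi(\lambda)c_\alpha^\pm(\lambda)\bigl(U_\alpha^\pm(\lambda)-R(\lambda\mp i\epsilon)T_\alpha^\pm(\lambda)\bigr)g_\pm\,d\lambda.
\end{align*}
By Lemma \ref{lap} this is \eqref{half} at $t=0$. Finally, replacing $\phi$ by $e^{-it_0\lambda}\phi$ replaces $\Psi(t)$ by $\Psi(t+t_0)$, and hence $W_\alpha^\pm f$ by $e^{-it_0H}W_\alpha^\pm f$. This proves the intertwining relation and \eqref{half} for all $t$.
\end{proof}

\section{Asymptotic behaviors of solutions to the stationary equation}\label{asympt}

\begin{pro}\label{pairing}
Let $\lambda>E_\alpha$, $u\in\mathcal B^*(X)$ and $(H-\lambda)u=f\in L^{2,l}(X)$ with $l>1/2$. Then the limit \eqref{Qdef} exists and defines $Q_\alpha^\pm u\in L^2(C_a)$. For $h\in C_0^\infty(C_a')$,
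\begin{equation}\label{green}
\pm2i\lambda_\alpha^{1/2}(Q_\alpha^\pm u,h)=(u,T_\alpha^\pm(\lambda)h)-(f,U_\alpha^\pm(\lambda)h).
\end{equation}
\end{pro}

\begin{proof}
Write $U:=U_\alpha^\pm(\lambda)h$ and $T:=T_\alpha^\pm(\lambda)h$. For real $\theta\in L^2(0,1)$, extended by zero, put
$$L_\rho(\theta):=\rho^{-1}(u,\theta(r/\rho)U),\qquad\rho\ge1.$$
The cutoff $\eta$ does not affect \eqref{Qdef}, so the limit in question is that of $L_\rho(1)$. If $r<\rho$ and $|x|>2\rho$, then $|z|\ge|x|/2$. Hence
$$\int_{r<\rho}\langle z\rangle^{-2}|u|^2dx\le\int_{|x|<2\rho}|u|^2dx+4\|u\|_{-1}^2\le C\rho.$$
Also $\|\langle z\rangle\theta(r/\rho)U\|\le C\rho^{1/2}\|\theta\|\|h\|$ by Lemma \ref{decay}. The Cauchy--Schwarz inequality yields
\begin{equation}\label{unif}
|L_\rho(\theta)|\le\rho^{-1}\int|u\,\theta(r/\rho)U|\,dx\le C\|\theta\|_{L^2(0,1)}\|h\|_{L^2(C_a)},
\end{equation}
with $C$ independent of $\rho$, $\theta$ and $h$.

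Let now $\theta\in C_0^\infty((0,1))$ with $\int\theta=1$, and put $\chi_\rho(r):=\int_{r/\rho}^\infty\theta$. These functions are uniformly bounded and tend to $1$ pointwise. For large $\rho$ we have $\partial_rU=(\pm i\partial_rK-\frac{d-1}{2r})U$ on $\operatorname{supp}\chi_\rho'$, and therefore
$$(H-\lambda)(\chi_\rho U)=\chi_\rho T\pm2i\rho^{-1}(\partial_rK)\theta(r/\rho)U+\rho^{-2}\theta'(r/\rho)U.$$
Since $u\in L^{2,-1}(X)$, the identity $(f,w)=(u,(H-\lambda)w)$ extends by density from $w\in C_0^\infty(X)$ to $w\in\langle x\rangle^{-1}H^2(X)$. By Lemma \ref{decay} we may thus take $w=\chi_\rho U$. Using $\partial_rK=\lambda_\alpha^{1/2}+\mathcal O(r^{-\delta})$ and \eqref{unif}, we get
$$(f,\chi_\rho U)=(u,\chi_\rho T)\mp2i\lambda_\alpha^{1/2}L_\rho(\theta)+\mathcal O(\rho^{-\delta}).$$
By dominated convergence, $\pm2i\lambda_\alpha^{1/2}L_\rho(\theta)\to(u,T)-(f,U)$. Such functions $\theta$ approximate $1$ in $L^2(0,1)$, so by \eqref{unif} the same limit holds for $\theta=1$. The bound \eqref{unif} and the Riesz theorem also give $Q_\alpha^\pm u\in L^2(C_a)$.
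\end{proof}

\section{Equivalence of the scattering matrices}\label{smatrix}

\begin{proof}[Proof of Theorem \ref{main}]
Denote the operator on the right of \eqref{maineq} by $Z(\lambda)$, and let $g\in C_0^\infty(C_a')$ and $h\in C_0^\infty(C_b')$. The constant in \eqref{maineq} equals $4\pi\lambda_\beta^{1/2}c_\alpha^-\overline{c_\beta^+}$. Hence \eqref{green}, applied in the channel $\beta$ to $u=P_{\alpha,+}(\lambda)\mathcal Rg$ and $f=0$, gives
\begin{equation}\label{Z}
(Z(\lambda)g,h)=-2\pi i\,\bigl(c_\alpha^-(\lambda)P_{\alpha,+}(\lambda)\mathcal Rg,\ c_\beta^+(\lambda)T_\beta^+(\lambda)h\bigr).
\end{equation}
In particular the left side is continuous on $\mathcal E_\alpha\cap\mathcal E_\beta$.

Let $\phi_1,\phi_2\in C_0^\infty(\mathcal E_\alpha\cap\mathcal E_\beta)$, $f_1:=F_\alpha^*(\phi_1\otimes g)$ and $f_2:=F_\beta^*(\phi_2\otimes h)$. We use \eqref{whole} for $W_\beta^+f_2$ and then \eqref{half} for $W_\alpha^-f_1$:
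\begin{align*}
(W_\alpha^-f_1,W_\beta^+f_2)
&=-i\int_{\mathbb R}\Bigl(\int e^{-it\lambda}\phi_1c_\alpha^-P_{\alpha,+}\mathcal Rg\,d\lambda,\ \int e^{-it\lambda}\phi_2c_\beta^+T_\beta^+h\,d\lambda\Bigr)dt\\
&=\int\phi_1(\lambda)\overline{\phi_2(\lambda)}\,(Z(\lambda)g,h)\,d\lambda.
\end{align*}
The second equality is Parseval's identity together with \eqref{Z}. It applies because the two functions of $\lambda$ are continuous and compactly supported, with values in the mutually dual Hilbert spaces $L^{2,-s}(X)$ and $L^{2,s}(X)$. By definition the left side equals $\int\phi_1\overline{\phi_2}\,(\hat S_{\beta\alpha}(\lambda)g,h)\,d\lambda$. Therefore
\begin{equation}\label{ae}
(\hat S_{\beta\alpha}(\lambda)g,h)=(Z(\lambda)g,h)\quad\text{for a.e. }\lambda.
\end{equation}

By \eqref{ae} and continuity, $|(Z(\lambda)g,h)|\le\|g\|\|h\|$ for every $\lambda\in\mathcal E_\alpha\cap\mathcal E_\beta$. So $Z(\lambda)$ extends to a weakly continuous family of contractions. Applying \eqref{ae} to countable dense sets of $g$ and $h$, we conclude that $\hat S_{\beta\alpha}(\lambda)=Z(\lambda)$ outside a single null set.
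\end{proof}

\section{Equivalence and adjoints of the generalized Fourier transforms}\label{fourier}

\begin{proof}[Proof of Theorem \ref{second}]
Apply \eqref{green} to $u=R(\lambda\pm i0)f$ and $h=g_\pm$. Moving the resolvent to the other side of the pairing, we obtain
$$\pm2i\lambda_\alpha^{1/2}(Q_\alpha^\pm R(\lambda\pm i0)f,g_\pm)=-(f,P_{\alpha,\mp}(\lambda)g_\pm).$$
Since $\pm\frac i2\lambda_\alpha^{-1/2}D_\alpha^\pm=\overline{c_\alpha^\pm}$, this reads
$$(\mathcal G_\alpha^\pm(\lambda)f,g)=(f,c_\alpha^\pm(\lambda)P_{\alpha,\mp}(\lambda)g_\pm),$$
which is (2). Combining it with \eqref{half} at $t=0$, we get for $\phi\in C_0^\infty(\mathcal E_\alpha)$
$$(F_\alpha(W_\alpha^\pm)^*f,\phi\otimes g)=\int\overline{\phi(\lambda)}\,(\mathcal G_\alpha^\pm(\lambda)f,g)\,d\lambda.$$
As $\phi$ is arbitrary and $g$ can run through a countable dense set, (1) follows.
\end{proof}

\end{document}
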